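\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rel}{Rel}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BO}{\mathbb{B}_{\mathcal{O}}}
\newcommand{\BP}{\mathbb{B}_{\mathcal{P}}}
\newcommand{\CO}{\mathbb{C}_{\mathcal{O}}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}

\title{Border Basis Schemes from Their Relations}
\author{Claude}
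\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the three theorems in
\emph{The Geometry of Border Bases} by Kreuzer and Robbiano: the base
change theorem, the description of the coordinate ring of the principal
component, and the parametrization of this component near its radical
points. The idea is to cut out a border basis scheme by the coefficients
of all linear relations among the proposed basis elements. The universal
family is then free by construction, and borders, corners and their images
under linear changes of coordinates are treated by a single argument.
\end{abstract}

\maketitle

\section{Introduction}

\begin{flushright}
{\it You can observe a lot by watching.}\\
{\rm (Yogi Berra)}
\end{flushright}

Border basis schemes are affine charts of the Hilbert scheme of points
in~$\mathbb{A}^n$ in which one can actually compute. They have been studied
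from many sides, for instance in \cite{GLS}, \cite{Ha}, \cite{Hu},
\cite{KR1}, \cite{Led} and~\cite{R1}; a recent survey is~\cite{R2}.
In~\cite{KR2}, Kreuzer and Robbiano prove three theorems about their
geometry. Theorem~2.7 there, their first main result, gives the
transition maps between two charts. Theorem~3.6 identifies the coordinate
ring of the principal component, and Theorem~4.2 uses the transition maps
to parametrize that component. How much theory does one need for this?

In~\cite{KR2} the base change formula is a brief computation, but it rests
on the freeness of the universal family, which is imported. For borders it
comes from \cite{KR1}, Theorem~3.4. For corners it comes from~\cite{R1},
Theorem~2.9, which is deduced from the border case with the help of
weight gradings and the division algorithm. The other results
of~\cite{KR2} use in addition the Nullstellensatz, a double induction with
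Pl\"ucker relations, and the Shape Lemma. One can also start from the
representability theorem of~\cite{GLS}, which allows arbitrary bases. Its
coordinates are the entries of commuting matrices, and it remains to
translate them into border and corner coordinates.

We reverse the order of the construction. It is immediate that the proposed
basis \emph{spans} the quotient by the generic prebasis. So we set to zero
the coefficients of every linear relation among its elements. What remains
is free, and it is universal because the tensor product is right exact.
This one observation replaces both freeness theorems and the comparison of
Gr\"obner basis schemes with border basis schemes. We also check that it
yields exactly the usual equations, so that no work is concealed in a change
of definition. The only abstract tool is the use of points with values
in arbitrary $K$-algebras.

The theorems are those of Kreuzer and Robbiano, and the ingredients have
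a history as well; our contribution is the shorter route. Imposing freeness
by a Fitting ideal is the classical device behind flattening
stratifications, and \cite{SS} applies it to these charts inside a
Grassmannian. The closest precedents for our definition are the reduction
ideals of~\cite{R1}, Section~3, which are generated by the coefficients of
finitely many relations, and the criterion for marked bases
in~\cite{LR}, Section~1. Comparing two schemes through the ideals they
parametrize is the method of~\cite{BC}, \cite{GLS} and~\cite{Led}.
Our verification of the commutator equations is Mourrain's
argument~\cite{Mou}, as used in~\cite{KR1}. The quotients of determinants
in Section~3 go back to Haiman~\cite{Ha} (see also~\cite{ES}
and~\cite{RS}), and the chart in Section~4 is the one chosen
in~\cite{KR2}. No result of these papers is used in our proofs.

\smallskip
The paper is arranged as follows. In Section~2 we prove the universal
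property (Proposition~\ref{universal}), recover the usual equations
(Proposition~\ref{equations}), and deduce the base change theorem
(Theorem~\ref{basechange}). Section~3 obtains the coordinate ring of the
principal component by interpolation (Theorem~\ref{principal}).
In Section~4 we apply the base change theorem to a chart which is an affine
space (Theorem~\ref{local}). The final proposition serves only to include
the inseparable radical points which occur over imperfect fields.

\smallskip
Throughout, $K$ is an arbitrary field with algebraic closure~$\Kbar$, and
$P=K[\xx]=K[x_1,\dots,x_n]$. The letter~$R$ denotes a commutative
$K$-algebra. Tuples of polynomials are written as rows.

\section{Change of Basis}

An {\bf order ideal} is a finite non-empty set of terms~$\OO$ which
contains all divisors of its elements. Its {\bf border} is
$\partial\OO=\bigcup_k x_k\OO\setminus\OO$, and its {\bf corners} are
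the terms outside~$\OO$ which are minimal for divisibility. They form a
subset~$c\OO$ of~$\partial\OO$. Given a term ordering~$\sigma$, we call~$\OO$
a {\bf $\sigma$-cornercut} if every corner is $\sigma$-larger than every
term of~$\OO$.

Following~\cite{KR2}, a {\bf pseudo order ideal} $\PP$ with
{\bf pseudo border} $b\PP$ is the image, under an invertible
affine-linear substitution~$\varphi$ of the indeterminates, of either a pair
$(\OO,\partial\OO)$, or a pair $(\OO,c\OO)$ with~$\OO$ a $\sigma$-cornercut.
We need just one property of these pairs.

\begin{definition}
Let $\PP=(t_1,\dots,t_\mu)$ and $b\PP=(b_1,\dots,b_\alpha)$ be tuples in~$P$,
and let $C=(c_{ij})$ be a $\mu\times\alpha$ matrix of indeterminates.
\begin{enumerate}
\item[(a)] We say that $\PP$ is a {\bf basis modulo} an ideal
$J\subseteq R[\xx]$ if the classes of $t_1,\dots,t_\mu$ form an $R$-basis
of $R[\xx]/J$.
\item[(b)] For $\gamma\in\Mat_{\mu,\alpha}(R)$, let $J_\gamma\subseteq R[\xx]$
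be the ideal generated by the entries of $b\PP-\PP\gamma$.
\item[(c)] The pair $(\PP,b\PP)$ is {\bf spanning} if $\PP$ generates
$K[C][\xx]/J_C$ as a $K[C]$-module.
\end{enumerate}
\end{definition}

\begin{lemma}\label{span}
A pseudo order ideal and its pseudo border form a spanning pair.
\end{lemma}

\begin{proof}
For $(\OO,\partial\OO)$, the span of~$\OO$ modulo~$J_C$ contains~$1$ and is
stable under multiplication by each~$x_k$, so it is everything.
For $(\OO,c\OO)$, a term outside~$\OO$ has the form $s\,b_j$ with a
corner~$b_j$. It is congruent to $\sum_i c_{ij}\,s\,t_i$, where
$s\,t_i<_\sigma s\,b_j$, and we conclude by induction along~$\sigma$.
Finally, $\varphi$ extends to a $K[C]$-algebra automorphism of $K[C][\xx]$
which carries the ideal~$J_C$ of a pair to that of its image.
\end{proof}

\begin{definition}\label{defscheme}
For a spanning pair $(\PP,b\PP)$, consider the module of relations
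$$
\Rel(\PP)=\{\,a\in K[C]^\mu \mid a_1t_1+\dots+a_\mu t_\mu\in J_C\,\}.
$$
Let $I(\BP)\subseteq K[C]$ be the ideal generated by all entries of all
vectors in $\Rel(\PP)$. We put $B_\PP=K[C]/I(\BP)$ and
$\BP=\Spec(B_\PP)$, and we let $U_\PP$ be the quotient of $B_\PP[\xx]$ by
the entries of $b\PP-\PP C$. An {\bf $R$-point} of~$\BP$ is a matrix
$\gamma\in\Mat_{\mu,\alpha}(R)$ at which $I(\BP)$ vanishes.
\end{definition}

\begin{proposition}\label{universal}
Let $(\PP,b\PP)$ be a spanning pair. For every~$R$, the map
$\gamma\mapsto J_\gamma$ is a bijection from the $R$-points of~$\BP$ to the
ideals of $R[\xx]$ modulo which~$\PP$ is a basis. The point belonging to an
ideal~$J$ is the unique matrix~$\gamma$ with
$b\PP\equiv\PP\gamma \pmod J$. In particular, $\PP$ is a $B_\PP$-basis
of~$U_\PP$.
\end{proposition}

\begin{proof}
By the spanning property, $K[C][\xx]/J_C=K[C]^\mu/\Rel(\PP)$. Given any
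$\gamma\in\Mat_{\mu,\alpha}(R)$, we tensor with~$R$ along $C\mapsto\gamma$
and get
$$
R[\xx]/J_\gamma\;=\;R^\mu/\langle\, a(\gamma)\mid a\in\Rel(\PP)\,\rangle ,
$$
where $t_i$ corresponds to the $i$-th unit vector. Hence $\PP$ always
generates $R[\xx]/J_\gamma$, and it is a basis exactly when $\gamma$ is an
$R$-point of~$\BP$.

Now let $\PP$ be a basis modulo~$J$. There is a unique~$\gamma$ with
$b\PP\equiv\PP\gamma \pmod J$, that is, with $J_\gamma\subseteq J$.
The composite of the surjections
$R^\mu\to R[\xx]/J_\gamma\to R[\xx]/J$ is bijective. Thus both are bijective,
which says that $\gamma$ is an $R$-point and that $J=J_\gamma$.
For the last claim take $R=B_\PP$ and $\gamma=C$.
\end{proof}

Next we confirm that these are the schemes of~\cite{KR2}, with the same
coordinates and the same, possibly non-reduced, structure. Let
$\OO=(t_1,\dots,t_\mu)$ with $t_1=1$, and let $\partial\OO=(b_1,\dots,b_\nu)$.
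The {\bf generic multiplication matrix} $\mathcal{A}_k$ has as its $i$-th
column the unit vector~$e_m$ if $x_kt_i=t_m$, and the $j$-th column of~$C$ if
$x_kt_i=b_j$. The symbol $\BO$ always refers to the pair $(\OO,\partial\OO)$.

\begin{proposition}\label{equations}
Definition~\ref{defscheme} yields the following ideals.
\begin{enumerate}
\item[(a)] The ideal $I(\BO)$ is generated by the entries of the commutators
$\mathcal{A}_k\mathcal{A}_l-\mathcal{A}_l\mathcal{A}_k$.
\item[(b)] If $\OO$ is a $\sigma$-cornercut, the ideal of the pair $(\OO,c\OO)$
is $I(\BO)\cap K[C']$, where $C'$ consists of the columns of~$C$ which belong
to corners.
\item[(c)] A pair and its image under~$\varphi$ have the same ideal.
\end{enumerate}
\end{proposition}

The ideals in (a) and~(b) are the ones which define the border basis scheme and
the Gr\"obner basis scheme of a cornercut (\cite{R1}, Definitions~2.3
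and~2.4). Part~(c) is the convention adopted in~\cite{KR2}.

\begin{proof}
To prove~(a), let $\mathfrak{c}$ be the ideal generated by the entries of
the commutators. Over~$B_\OO$ the matrices $\mathcal{A}_k$ represent
multiplication by the~$x_k$ on the free module~$U_\OO$. So they commute, and
$\mathfrak{c}\subseteq I(\BO)$. Conversely, they commute over
$R=K[C]/\mathfrak{c}$, so we can define $\pi\colon K[C][\xx]\to R^\mu$ by
$\pi(f)=f(\mathcal{A}_1,\dots,\mathcal{A}_n)\,e_1$. Its kernel is an ideal.
Induction on the degree gives $\pi(t_i)=e_i$, and then $\pi(b_j)$ is the $j$-th
column of~$C$. Hence $\pi(J_C)=0$. For $a\in\Rel(\OO)$ it follows that
$a=\pi(\sum_i a_it_i)=0$ in~$R^\mu$. Thus $I(\BO)\subseteq\mathfrak{c}$.

For~(b), Proposition~\ref{universal} matches the $R$-points of both schemes
with the same set of ideals. So deleting the non-corner columns is a bijection
on $R$-points for all~$R$, and therefore an isomorphism of schemes. The ideal of
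$(\OO,c\OO)$ is consequently the kernel of $K[C']\to B_\OO$.
Claim~(c) holds because $\varphi$ does not change the module of relations.
\end{proof}

Now let $(\PP,b\PP)$ and $(\PP',b\PP')$ be spanning pairs with
$\#\PP=\#\PP'=\mu$. Denote the coordinate matrices of their schemes by $C$
and~$D$. Choose matrices $M_C,N_C$ over $K[C]$ and $M_D,N_D$ over $K[D]$ such that
\begin{align*}
\PP'&=\PP M_C, & b\PP'&=\PP N_C && \text{in } U_\PP,\\
\PP&=\PP' M_D, & b\PP&=\PP' N_D && \text{in } U_{\PP'}.
\end{align*}
Let $\BB_{\PP,\PP'}$ be the locus in~$\BP$ of the ideals modulo which $\PP'$
is a basis too, and define $\BB_{\PP',\PP}$ symmetrically.

\begin{theorem}[Base Change]\label{basechange}
For any two such pairs, and in particular for any two pseudo order ideals
with $\mu$ elements, the following hold.
\begin{enumerate}
\item[(a)] The locus $\BB_{\PP,\PP'}$ is the open subscheme $\det(M_C)\ne0$
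of~$\BP$, and $\BB_{\PP',\PP}$ is the open subscheme $\det(M_D)\ne0$
of~$\BB_{\PP'}$.
\item[(b)] The formulas
$$
D=M_C^{-1}N_C \qquad\text{and}\qquad C=M_D^{-1}N_D
$$
define mutually inverse isomorphisms between these two schemes. Corresponding
points represent the same ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\gamma$ be an $R$-point of~$\BP$, and let $M,N$ be the values of $M_C,N_C$
at~$\gamma$. Modulo $J_\gamma$ the tuple $\PP$ is a basis and $\PP'\equiv\PP M$.
So $\PP'$ is a basis if and only if $\det(M)$ is a unit. By symmetry, this
proves~(a).

If $\det(M)$ is a unit, then $b\PP'\equiv\PP N\equiv\PP'M^{-1}N$ modulo~$J_\gamma$.
By Proposition~\ref{universal}, the matrix $M^{-1}N$ is the $R$-point
of~$\BB_{\PP'}$ which belongs to the ideal~$J_\gamma$. Likewise, the second formula
preserves the ideal. A point is determined by its ideal, so the two maps are
inverse to each other on $R$-points for every~$R$. This proves~(b).
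\end{proof}

\begin{example}
In $K[x,y]$ take $\PP=(1,x)$, $b\PP=(y,x^2)$ and $\PP'=(1,y)$, $b\PP'=(x,y^2)$.
From $y=c_{11}+c_{21}x$ and $x^2=c_{12}+c_{22}x$ we get $\det(M_C)=c_{21}$ and
$$
D=\begin{pmatrix}
-c_{11}/c_{21} & c_{21}^2c_{12}-c_{11}^2-c_{11}c_{21}c_{22}\\
1/c_{21} & 2c_{11}+c_{21}c_{22}
\end{pmatrix}.
$$
The cornercut hypothesis in Lemma~\ref{span} cannot simply be dropped.
The order ideal $(1,x,y,xy)$ and its corners $(x^2,y^2)$ do not form a spanning
pair, since $x^2-xy$ and $y^2-xy$ vanish on a whole line.
\end{example}

\section{The Principal Component}

From now on $\OO=(t_1,\dots,t_\mu)$ is an order ideal with border
$(b_1,\dots,b_\nu)$, and $C$ is the coordinate matrix of~$\BO$. Having an
{\bf $\OO$-border basis} means that $\OO$ is a basis modulo the ideal in
question.

\begin{definition}
Let $\mathcal{X}\subseteq\BO(\Kbar)$ consist of the points which represent
vanishing ideals of $\mu$ distinct points of~$\Kbar^n$. The {\bf principal
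component} $\CO$ is the closed subscheme of~$\BO$ whose extension to~$\Kbar$ is
the closure of~$\mathcal{X}$ with its reduced structure.
\end{definition}

Let $\yy^{(1)},\dots,\yy^{(\mu)}$ be $n$-tuples of new indeterminates, and let
$Q$ be the polynomial ring over~$K$ in all of them. For a tuple~$L$ in~$P$,
write $L(\yy)$ for the matrix with rows $L(\yy^{(1)}),\dots,L(\yy^{(\mu)})$.
If $L$ has $\mu$ entries, put $\Delta_L=\det L(\yy)$. We have $\Delta_\OO\ne0$,
because the $\mu!$ terms in its expansion are distinct. Define a $K$-algebra
homomorphism
$$
\Phi\colon K[C]\longrightarrow Q[\Delta_\OO^{-1}]
\qquad\text{by}\qquad \Phi(C)=\OO(\yy)^{-1}\,\partial\OO(\yy).
$$
By Cramer's rule, $\Phi(c_{ij})=\Delta_{ij}/\Delta_\OO$, where $\Delta_{ij}$
arises from $\Delta_\OO$ by putting $b_j$ in the place of~$t_i$. The image
of~$\Phi$ is thus the algebra $C_\OO=K[\Delta_{ij}/\Delta_\OO]$.

\begin{theorem}[Coordinate Ring of the Principal Component]\label{principal}
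\leavevmode
\begin{enumerate}
\item[(a)] The vanishing ideal of~$\CO$ is $\ker(\Phi)$. Hence $\Phi$ induces
a closed immersion $\Spec(C_\OO)\to\BO$ with image~$\CO$.
\item[(b)] The scheme $\CO$ is irreducible and reduced.
\end{enumerate}
\end{theorem}

\begin{proof}
The formation of $\ker(\Phi)$ commutes with extension of the field, so for~(a)
we may assume $K=\Kbar$. Let $\pp=(\pp_1,\dots,\pp_\mu)$ be a tuple of points
of~$K^n$. If two of them coincide, then $\Delta_\OO(\pp)=0$. Otherwise,
evaluation identifies the quotient of~$P$ by their vanishing ideal
with~$K^\mu$, and it sends $\OO$ to the columns of $\OO(\pp)$. So this ideal
has an $\OO$-border basis exactly when $\Delta_\OO(\pp)\ne0$, and then it is
represented by $\OO(\pp)^{-1}\partial\OO(\pp)$. For $F\in K[C]$ we conclude
$$
F|_{\mathcal{X}}=0
\iff \Phi(F)(\pp)=0 \text{ whenever } \Delta_\OO(\pp)\ne0
\iff \Phi(F)=0,
$$
the last step because $K$ is infinite. As $I(\BO)$ vanishes on~$\mathcal{X}$,
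it lies in $\ker(\Phi)$, and (a) follows. Claim~(b) holds because $C_\OO$ is a
subring of a domain.
\end{proof}

The spanning property also gives Proposition~3.8 of~\cite{KR2} without
Pl\"ucker relations.

\begin{corollary}\label{minors}
Let $L$ be a tuple of $\mu$ polynomials in~$P$, and choose a matrix $M$ over $K[C]$
with $L\equiv\OO M \pmod{J_C}$. Then
$\Delta_L/\Delta_\OO=\Phi(\det M)\in C_\OO$.
\end{corollary}

\begin{proof}
For each $i$, the substitution $C\mapsto\Phi(C)$, $\xx\mapsto\yy^{(i)}$
annihilates~$J_C$. Hence $L(\yy)=\OO(\yy)\,\Phi(M)$. Now take determinants.
\end{proof}

\section{Local Parameters at Radical Points}

A {\bf radical point} of~$\CO$ is a point~$c_I$ which represents a radical ideal
$I\subset P$. To reach these points we use a chart without equations. Let
$\ell=\ell_1x_1+\dots+\ell_nx_n$ with $\ell_i\in K$ and $\ell_n\ne0$, and put
$$
\PP=(1,\ell,\dots,\ell^{\mu-1}),\qquad b\PP=(x_1,\dots,x_{n-1},\ell^\mu).
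$$
Fix $\chi,f_1,\dots,f_{n-1}\in K[z]$ with $\chi$ monic of degree~$\mu$ and
$\deg(f_i)<\mu$. For an $n\times\mu$ matrix $d=(d_{ij})$ over~$R$, let
$\tilde\chi=\chi-\sum_j d_{nj}z^{j-1}$ and $\tilde f_i=f_i+\sum_j d_{ij}z^{j-1}$,
and let
$$
I_d=\bigl(\,\tilde\chi(\ell),\;x_1-\tilde f_1(\ell),\;\dots,\;
x_{n-1}-\tilde f_{n-1}(\ell)\,\bigr).
$$
Up to a translation of the parameters, these are the ideals $J_\gamma$ of the pair
$(\PP,b\PP)$. Since $x_1,\dots,x_{n-1},\ell$ are coordinates on~$\mathbb{A}^n$,
we have
\begin{equation}\label{shape}
R[\xx]/I_d\;\cong\;R[z]/(\tilde\chi),\qquad \ell\mapsto z .
\end{equation}
So $\PP$ is a basis modulo every~$I_d$. The pair is therefore spanning and has
no relations, and $\BP=\mathbb{A}^{n\mu}$ with coordinates~$d_{ij}$. Let
$M_d,N_d$ be the matrices over $K[d_{ij}]$ with $\OO\equiv\PP M_d$ and
$\partial\OO\equiv\PP N_d$ modulo the generic ideal~$I_d$. Let
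$U\subseteq\mathbb{A}^{n\mu}$ be the open subscheme $\det(M_d)\ne0$.

\begin{theorem}[Local Parameters]\label{local}
\leavevmode
\begin{enumerate}
\item[(a)] The ideal $I_d$ has an $\OO$-border basis if and only if $d\in U$,
and its coefficient matrix is then $\Gamma(d)=M_d^{-1}N_d$. In particular,
if $I_0$ has an $\OO$-border basis, then $U$ is a neighborhood of the origin.
\item[(b)] The scheme $U$ is non-empty, and $\Gamma$ is an isomorphism from~$U$
onto the open subscheme $\BB_{\OO,\PP}=\BB_{\OO,\PP}\cap\CO$ of~$\CO$.
\item[(c)] The variety $\CO$ is rational of dimension $n\mu$, and it is smooth
at its radical points.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{basechange} gives~(a) and the isomorphism
$\Gamma\colon U\to\BB_{\OO,\PP}$. The Vandermonde determinant $\Delta_\PP$ is not
zero, so Corollary~\ref{minors} shows that the function $\det(M_C)$, whose
non-vanishing defines $\BB_{\OO,\PP}$, is not zero on~$\CO$. Hence $U$ is
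non-empty. The points $d\in U(\Kbar)$ for which $\tilde\chi$ has $\mu$ distinct
roots are dense in $\Kbar^{n\mu}$, and by~\eqref{shape} they are mapped
into~$\mathcal{X}$. Thus every equation of~$\CO$ pulls back to zero on~$U$. This
means that $\BB_{\OO,\PP}$ is a subscheme of~$\CO$, and (b) is proved.

Since $\CO$ is integral, (b) shows that it is rational of dimension~$n\mu$.
Let $c_I$ be a radical point, and suppose that $I\,\Kbar[\xx]$ is radical, as is
always the case if $K$ is perfect. Smoothness can be checked over~$\Kbar$, where
$I$ is the ideal of $\mu$ distinct points. Choose $\ell$ over~$\Kbar$ with
$\ell_n\ne0$ and with distinct values at these points. By Vandermonde, $\PP$ is
a basis modulo~$I$. So $c_I$ lies in $\BB_{\OO,\PP}\cong U$, which is smooth.
For imperfect~$K$, the remaining radical points are covered by the next
proposition.
\end{proof}

Over an imperfect field, a radical ideal need not have the shape~$I_d$ even after
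a field extension. An example is $(x^p-a,\,y^p-b)$ over $\mathbb{F}_p(a,b)$. For
such ideals we use a form of the standard tangent space computation for complete
intersections.

\begin{proposition}
Let $I\subset P$ be a radical ideal with an $\OO$-border basis. Then $c_I$ lies
on~$\CO$, and $\CO$ is smooth at~$c_I$.
\end{proposition}

\begin{proof}
Write $I=\mm_1\cap\dots\cap\mm_r$ with distinct maximal ideals~$\mm_j$. Lifting
the successive minimal polynomials of $x_1,\dots,x_n$ in $P/\mm_j$, we obtain
generators $h_{j1},\dots,h_{jn}$ of~$\mm_j$ such that
$h_{jk}\in K[x_1,\dots,x_k]$ is monic in~$x_k$.

First we show $c_I\in\CO$. Pick monic separable polynomials
$q_{jk}\in\Kbar[x_k]$ of the same degree in~$x_k$ as~$h_{jk}$. The algebra
$$
T=\prod_{j=1}^r\;\Kbar[s][\xx]\big/\bigl((1-s)h_{jk}+s\,q_{jk}\mid k=1,\dots,n\bigr)
$$
is free of rank~$\mu$ over $\Kbar[s]$. Its fiber at $s=0$ is
$\Kbar[\xx]/I\,\Kbar[\xx]$, so $\OO$ is a basis of~$T$ over a neighborhood of~$0$
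in~$\mathbb{A}^1$. By Proposition~\ref{universal}, we get a morphism from this
neighborhood to~$\BO$ which sends $0$ to~$c_I$. The fiber at $s=1$ is reduced, so
the discriminant of~$T$ is non-zero and almost all fibers are reduced. Hence
almost all points are sent into~$\mathcal{X}$, and $c_I\in\CO$.

Next, choose $h_k\in P$ with $h_k\equiv h_{jk}\pmod{\mm_j^2}$ for all~$j$. By the
Chinese Remainder Theorem, $I=(h_1,\dots,h_n)+I^2$. In~$U_\OO$ write
$h_k=\sum_i u_{ik}t_i$ with $u_{ik}\in B_\OO$. These $n\mu$ coefficients vanish
at~$c_I$. Let $(R,\nn)$ be the local ring of~$\BO$ at~$c_I$ modulo the~$u_{ik}$,
and let $S=U_\OO\otimes_{B_\OO}R$. The $h_k$ vanish in~$S$, so $IS=I^2S$. From
$S/\nn S=P/I$ we get $IS\subseteq\nn S$. Therefore $IS\subseteq\nn\,IS$, and
$IS=0$ by Nakayama's Lemma. Thus $\OO C=\partial\OO=\OO\,c_I$ in~$S$, that is,
$C=c_I$ over~$R$. The entries of $C-c_I$ generate~$\nn$, so $\nn=0$.

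Consequently the $n\mu$ elements $u_{ik}$ generate the maximal ideal at~$c_I$,
on~$\BO$ and hence on~$\CO$. By Theorem~\ref{local}.b, the variety $\CO$ has
dimension~$n\mu$. So it is regular at the $K$-rational point~$c_I$, and therefore
smooth there.
\end{proof}

\end{document}
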